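\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\T{{\mathbb T}}
\def\fM{{\mathfrak M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\tG{{\widetilde G}}
\def\St{{\mathrm{St}}}
\def\spe{{\mathrm{sp}}}
\def\Tr{{\mathrm{T}}}
\def\ST{{\mathrm{ST}}}
\def\Ind{{\mathrm{Ind}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Eichler correspondence in arbitrary degree]{The Eichler correspondence for Siegel modular forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paramodular forms, algebraic modular forms, Arthur parameters}
\subjclass{11F46, 11F55, 11F70, 11F72}

\begin{abstract}
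We prove an Eichler type correspondence in every degree $n$ between algebraic modular forms on the definite quaternion hermitian group of prime discriminant $p$ and Siegel cusp forms of level $p$. The genus is the one whose classes are the irreducible components of the supersingular locus. Non-lift eigenforms correspond bijectively to non-lift newforms, for the paramodular group of type $(1^{n/2},p^{n/2})$ if $n$ is even and for $\Gamma_0(p)$ if $n$ is odd. The bijection preserves the spinor Euler factors away from $p$ and multiplies the Atkin--Lehner sign by $(-1)^{\lceil n/2\rceil}$. For even $n$ we also determine all the lifts. This gives multiplicity one for the non-principal genus in all weights, and an exact comparison with the alternating sum of the dimensions of paramodular cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the definite quaternion algebra over $\Q$ of prime discriminant $p$. Eichler \cite{Ei} showed that the Brandt matrices of $B$ have the same eigenvalues as the Hecke operators on elliptic newforms of level $p$, apart from the constant function. Ihara \cite{Ih} asked for an analogue relating the symplectic group to its compact twist, and he constructed the first lifts in degree two. An answer as precise as Eichler's has to say which levels correspond, which forms are new, and which lifts occur on each side.

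In degree two such an answer was conjectured by Ibukiyama \cite{Ib85} (see also \cite{IK}): the non-principal genus corresponds to the paramodular group. This was proved by van Hoften \cite{vH} and by R\"osner--Weissauer \cite{RW}. Dummigan--Pacetti--Rama--Tornar\'ia \cite{DPRT} matched the Atkin--Lehner signs, and Ibukiyama \cite{Ib26} then computed the dimension for each sign. The idea of using alternating sums over parahoric subgroups in general degree is also due to Ibukiyama \cite{Ib90}, \cite{Ib93}.

For $n\geq3$ the closest result known to us is the weak lifting of \cite{RW}. It attaches to an algebraic modular form of general type a form on the quasi-split group with the same eigenvalues at almost all primes. It does not give the level, the multiplicity or the image. Arthur's classification \cite{Ar} does not apply directly either. Its extension to inner forms by Ta\"ibi \cite{Ta2} requires the group to be quasi-split at all finite places, which never holds for a definite quaternion hermitian group over $\Q$.

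The purpose of this paper is to establish the correspondence in every degree. We use the non-principal genus for even $n$ and the principal genus for odd $n$. By Li--Oort \cite{LO}, its classes are the irreducible components of the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $n$ in characteristic $p$. Theorem \ref{A} treats non-lifts in all degrees, with the Atkin--Lehner signs. Theorems \ref{B} and \ref{C} describe the whole spectrum in even degree, in the style of Chenevier--Renard \cite{CR} and Chenevier--Lannes \cite{CL}. We do not classify the lifts in odd degree, and we do not determine the Atkin--Lehner signs of lifts.

As in \cite{Ta2}, we use the stable trace formula. The ramification at $p$ creates two problems. First, we must find the parahoric fixed vectors in non-tempered Arthur packets. Second, the transfer from the compact twist to an even orthogonal group changes sign under the outer automorphism, both at $p$ and at $\infty$, whereas Arthur's multiplicity formulas concern invariant test functions. For generic parameters a refinement is given in \cite[\S8.4]{Ar}. We compute the anti-invariant trace for all the parameters that we need in Proposition \ref{orth}.

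We use the results of \cite{Ar} and the stabilization of the trace formula freely. The statements on which they were conditional are proved in the preprints \cite{AGIKMS} and \cite{HD}.

The paper is organized as follows. The theorems are stated in section \ref{sec:main}. Section \ref{sec:local} treats tempered representations at $p$, and Theorem \ref{A} is proved in section \ref{sec:A}. Section \ref{sec:packets} treats Arthur packets at $p$, and Theorems \ref{B} and \ref{C} are proved in section \ref{sec:BC}. Section \ref{sec:ex} contains examples.

\section{Main Theorems}\label{sec:main}

Fix $n=2c+e\geq2$ with $e\in\{0,1\}$. Put $\tG=GSp_{2n}$ and
\[
\tG'=\{g\in M_n(B);\ g\,{}^t\overline g=n(g)1_n,\ n(g)\neq0\},
\]
and let $G$, $G'$ be the kernels of the similitude characters. Fix integers $\lambda_1\geq\dots\geq\lambda_n\geq0$ with even sum, and put
\[
k=(\lambda_1+n+1,\dots,\lambda_n+n+1),\qquad w_j=\lambda_j+n+1-j.
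\]

We begin with the compact twist. Let $U\subset\tG'(\A_f)$ be the stabilizer of a maximal lattice in $B^n$, in the non-principal genus if $n$ is even and in the principal genus if $n$ is odd. Let $V_\lambda$ be the irreducible representation of $\tG'(\R)/\R^\times$ of highest weight $\lambda$, and put
\[
\fM_\lambda=\{f:\tG'(\A_f)/U\to V_\lambda;\ f(\gamma g)=\gamma f(g)\text{ for }\gamma\in\tG'(\Q)\}.
\]
An element of $\tG'(\Q_p)$ of similitude $p$ which normalizes $U$ defines an involution $W'$ of $\fM_\lambda$.

On the split side, choose lattices $\Lambda_0\supset\dots\supset\Lambda_n$ in $\Q^{2n}$ such that the alternating form has type $(1^{n-i},p^i)$ on $\Lambda_i$. The stabilizer $K_i(p)$ of $\Lambda_i$ in $G(\Q)$ is the paramodular group of this type. Put
\[
\Gamma=K_c(p)\quad(n\text{ even}),\qquad
\Gamma=K_0(p)\cap K_n(p)=\Gamma_0(p)\quad(n\text{ odd}).
\]
Let $S_k(\Gamma)$ be the space of Siegel cusp forms whose weight is the representation of $GL_n$ of highest weight $k$. An element of $\tG(\Q)$ of similitude $p$ which normalizes $\Gamma$ defines the Atkin--Lehner involution $W$.

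The spherical Hecke algebra $\T$ of $\tG$ away from $p$ acts on both spaces. We call an eigenform a \emph{non-lift} if its standard $L$-function away from $p$ is that of a cuspidal representation of $GL_{2n+1}$. A superscript nl denotes the span of the non-lifts. The \emph{new} subspace of $S_k(\Gamma)$ is the part coming from cuspidal representations of $\tG$ whose component at $p$ has a one-dimensional space of fixed vectors at this level. For non-lifts of even degree this means that there is no fixed vector of level $K_{c-1}(p)$ (Lemma \ref{new}). We write $\spe(a)$ for the $a$-dimensional irreducible representation of the factor $SL_2$ of the Weil--Deligne group.

\begin{thm}\label{A}
For every $n$, $p$ and $\lambda$ there is an isomorphism of $\T$-modules
\[
\fM_\lambda^{\rm nl}\cong S_k^{\rm new}(\Gamma)^{\rm nl}
\]
which takes $W'$ to $(-1)^{c+e}W$. Each system of eigenvalues occurs once. The standard $L$-function identifies these systems with the self-dual cuspidal representations of $GL_{2n+1}(\A)$ which have trivial central character, are unramified outside $p$, have infinitesimal character $\{0,\pm w_1,\dots,\pm w_n\}$, and have at $p$ a parameter
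\begin{equation}\label{newpar}
\spe(2e+1)\oplus\bigoplus_{j=1}^c(\chi_j\oplus\chi_j^{-1})\otimes\spe(2)
\end{equation}
with unramified characters $\chi_j$.
\end{thm}

In the rest of this section $n=2c$ is even. We consider Arthur parameters
\[
\psi=\psi_0\boxplus\dots\boxplus\psi_r,\qquad\psi_i=\tau_i[d_i],
\]
of $G$ which are unramified outside $p$ and have infinitesimal character $\{0,\pm w_j\}$. Here $\tau_i$ is a self-dual cuspidal representation of $GL_{n_i}(\A)$, orthogonal for odd $d_i$ and symplectic for even $d_i$. An eigenform has parameter $\psi$ if its standard $L$-function away from $p$ is
\[
\prod_{i=0}^r\prod_{j=1}^{d_i}L\bigl(s+(d_i+1)/2-j,\tau_i\bigr).
\]
Exactly one summand has odd dimension, and we call it $\psi_0$.

A local Langlands parameter is called \emph{short} if it is a sum of unramified characters and unramified twists of $\spe(2)$. We call $\psi$ \emph{admissible} if each $\tau_{i,p}$ has a short parameter, and if the conductor $p^{a_i}$ of $\tau_i$ satisfies
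\[
a_i=\lfloor n_i/2\rfloor\quad\text{whenever $d_i$ is odd.}
\]
In this case all the central characters are trivial and all the $a_id_i$ are even. We put $\kappa(\psi)=\frac12\sum_ia_id_i$. For $i\geq1$, let $J_i$ be the set of those $j$ for which $w_j$ occurs in the infinitesimal character of $\psi_i$. Its cardinality $b_i=n_id_i/2$ is even. Put
\[
\epsilon_i=\prod_{j\neq i}\epsilon(1/2,\tau_i\times\tau_j)^{\min(d_i,d_j)},\qquad
u_J=(-1)^{\#\{j\in J;\ j\text{ even}\}},\qquad u_i=u_{J_i}.
\]

We need one more sign when $i\geq1$ and $d_i$ is odd. Let $SO_{2b}$ be split, with its standard Levi subgroup $GL_b$ and its outer automorphism $\theta$. Let $\cP\subset SO_{2b}(\Z_p)$ be the inverse image of the standard Siegel parabolic subgroup modulo $p$. For a set $J$ of $b$ indices, let $w_J^+$ be the infinitesimal character $(w_j)_{j\in J}$ in the coordinates of $GL_b$, and let $w_J^-=\theta w_J^+$. We shall see in Proposition \ref{orth} that $SO_{2b_i}$ has a discrete automorphic representation with parameter $\psi_i$ and infinitesimal character $w_{J_i}^+$, unramified outside $p$, which has a fixed vector under exactly one of $\cP$ and $\theta\cP$. Which one it is depends only on $\psi_i$. We put $\eta_i=1$ if it is $\cP$, and $\eta_i=-1$ otherwise.

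\begin{thm}\label{B}
Let $n$ be even. Every eigenform in $\fM_\lambda$ has an admissible parameter, and it is determined by this parameter up to a scalar. An admissible parameter occurs in $\fM_\lambda$ if and only if, for $i=1,\dots,r$,
\begin{equation}\label{signB}
\epsilon_i=\begin{cases}(-1)^{a_id_i/2}&\text{if $d_i$ is even,}\\ u_i\eta_i&\text{if $d_i$ is odd.}\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{C}
Let $n=2c$. Then
\begin{equation}\label{alt}
\sum_{i=0}^n(-1)^{c-i}\dim S_k(K_i(p))=\sum_\psi(-1)^{c-\kappa(\psi)},
\end{equation}
where $\psi$ runs over the admissible parameters with $d_0=1$ and $\epsilon_i=u_i$ for $i=1,\dots,r$. The equality holds for each parameter separately.
\end{thm}

An admissible non-lift contributes $1$ both to $\dim\fM_\lambda$ and to \eqref{alt}. So the two theorems give the exact difference between these numbers in terms of lifts. For $\lambda=0$, Theorem \ref{B} gives the Hecke decomposition of the space of functions on the irreducible components of the supersingular locus in every even dimension.

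\section{Parahoric fixed vectors}\label{sec:local}

In this section all groups are over $\Q_p$. We write $\times$ and $\rtimes$ for normalized parabolic induction, $\nu$ for the absolute value, $\xi$ for the unramified character of order two, and $\St_a$ for the Steinberg representation of $GL_a$. Let $K_{j,a-j}\subset GL_a$ be the parahoric subgroup of type $(j,a-j)$. Let $K_i\subset Sp_{2m}$ be the stabilizer of the lattice of type $(1^{m-i},p^i)$ in a chain as above. For representations $\rho$ of $GL_a$ and $\pi$ of $Sp_{2m}$, put
\begin{gather*}
Q_\rho(t)=\sum_j\dim\rho^{K_{j,a-j}}\,t^j,\qquad P_\pi(t)=\sum_i\dim\pi^{K_i}\,t^i,\\
D(\pi)=\dim\pi^{K_0\cap K_m}.
\end{gather*}
For a representation $\pi$ of $SO_{2m}$, put
\[
D(\pi)=\dim\pi^{\cP}+\dim\pi^{\theta\cP},\qquad\Delta(\pi)=\dim\pi^{\cP}-\dim\pi^{\theta\cP}.
\]
For $m=0$ we put $P=D=\Delta=1$. We extend all of these linearly to virtual characters. Then
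\begin{equation}\label{mackey}
\begin{gathered}
Q_{\rho\times\rho'}=Q_\rho Q_{\rho'},\qquad P_{\rho\rtimes\pi}=Q_\rho P_\pi,\\
D(\rho\rtimes\pi)=Q_\rho(1)D(\pi),\qquad\Delta(\rho\rtimes\pi)=Q_\rho(-1)\Delta(\pi).
\end{gathered}
\end{equation}
This is Mackey's formula. Indeed, let $X$ be the isotropic subspace which defines the parabolic subgroup. The orbits of this subgroup on the conjugates $\Lambda$ of $\Lambda_i$ are classified by the index $p^j=[\Lambda^\vee\cap X:\Lambda\cap X]$, and the stabilizer projects onto $K_{j,a-j}\times K_{i-j}$. For a Siegel parahoric subgroup the invariant $j$ is the codimension in $X\bmod p$ of its intersection with the given Lagrangian. The second factor is then a Siegel parahoric subgroup, twisted by $\theta^j$ in the orthogonal case. The case of $GL_a$ is similar.

For unramified $\chi$ we have
\begin{equation}\label{Q}
Q_{\chi\circ\det_d}=1+t+\dots+t^d,\qquad Q_{\chi\St_2}=t.
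\end{equation}
For an essentially square integrable $\rho$ we have $Q_\rho=0$ unless $\rho=\chi$ or $\chi\St_2$.

\begin{lemma}\label{temp}
Let $\pi$ be an irreducible tempered representation of $Sp_{2m}$ or $SO_{2m}$ with $P_\pi\neq0$ or $D(\pi)\neq0$. Then, up to $\theta$, it is a constituent of
\[
I=\chi_1\St_2\times\dots\times\chi_h\St_2\times\beta_1\times\dots\times\beta_l\rtimes\sigma,
\]
where $\chi_j$, $\beta_j$ are unitary unramified characters, and $\sigma$ is either the representation $1$ of the trivial group or the Steinberg representation of $Sp_2$. The latter is possible only in the symplectic case with $P_\pi=0$.
\end{lemma}

\begin{proof}
By \eqref{mackey} it is enough to show that no other discrete series $\sigma$ has such fixed vectors. This is clear for the Steinberg representation when $m\geq2$, and hence for $SO_4$. For $Sp_4$ it is in \cite[Table A.15]{RS}, types IVa and Va.

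By \cite{MT} (see also \cite[\S1]{Xu}), any other Iwahori-spherical discrete series embeds, up to $\theta$, in some $\rho\rtimes\sigma'$. Here $\sigma'$ is a discrete series and $\rho$ is attached to a segment $[\chi\nu^{-x},\chi\nu^y]$, with integers $0\leq x<y$ and $\chi\in\{1,\xi\}$. If $\sigma$ has a fixed vector, then $(x,y)=(0,1)$, and by induction $\sigma'$ is $1$ or the Steinberg representation of $Sp_2$. In the first case $m=2$. In the second case the Jordan blocks of $\sigma$ are $(\xi,1)$, $(\xi,3)$, $(1,3)$. The last block gives an embedding $\sigma\subset\nu\rtimes\sigma''$ with $\sigma''$ a discrete series of $Sp_4$, so again there is no fixed vector.
\end{proof}

In particular, a standard module of $Sp_{2m}$ with $P\neq0$, or of $SO_{2m}$ with $D\neq0$, has a short parameter.

By \cite[Theorem 1.5.1]{Ar}, $I$ is multiplicity free, and its length is the order of the component group of its parameter. For $l=0$ it is irreducible. We then denote it by $\pi(\chi)$ in the symplectic case and by $\pi^+(\chi)$ in the orthogonal case, and we put $\pi^-(\chi)=\pi^+(\chi)^\theta$. On $Sp_{2m}$ with $m$ even, put
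\[
\Phi(\pi)=(-1)^{m/2}P_\pi(-1).
\]

\begin{lemma}\label{forms}
Let $m$ be even. Then $\Phi(\pi(\chi))=1$ and $\Delta(\pi^\pm(\chi))=\pm(-1)^{m/2}$. The forms $\Phi$ and $\Delta$ vanish on all other irreducible tempered representations.
\end{lemma}

\begin{proof}
The values follow from \eqref{mackey} and \eqref{Q}. For the vanishing we may assume that $\sigma=1$ and $l\geq2$. If $I$ is irreducible we use $Q_{\beta_1}(-1)=0$. In the symplectic case $I$ is reducible only if some $\beta_j$, say $\beta_l$, equals $\xi$. Its two constituents are then induced from the two constituents of $\xi\rtimes1$, and the factor $Q_{\beta_1}(-1)$ is still present. In the orthogonal case $I$ is reducible only if some $\beta_j^2=1$. Its constituents are then $\theta$-invariant by \cite[Theorem 2.2.4]{Ar}.
\end{proof}

Now let $m=n$, of either parity. Let $K$ be the closure of $\Gamma$ in $G(\Q_p)$ and let $\widetilde K$ be the corresponding parahoric subgroup of $\tG(\Q_p)$. Put $K'=U\cap G'(\Q_p)$. We have matching Levi subgroups
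\[
M=GL_2^{\,c+e}\times GL_1^{\,1-e}\subset\tG,\qquad M'=(B_p^\times)^{c+e}\times GL_1^{\,1-e}\subset\tG'.
\]
Their unramified characters are identified by the determinant and the reduced norm. For a unitary unramified $\chi$, put
\[
\widetilde\pi(\chi)=\Ind_M^{\tG}(\chi\otimes\St_M),\qquad\widetilde\pi'(\chi)=\Ind_{M'}^{\tG'}(\chi).
\]
Let $\omega\in M$ have the entry $\left(\begin{smallmatrix}0&1\\-p&0\end{smallmatrix}\right)$ in each $GL_2$ and the entry $p$ in $GL_1$. Define $\omega'\in M'$ in the same way, using a square root of $-p$ in $B_p$. Both have similitude $p$. After conjugation, $\omega$ normalizes $\widetilde K$, the group $\widetilde K\cap M$ is an Iwahori subgroup of $M$, and $\omega'$ normalizes $U_p$.

\begin{lemma}\label{new}
An irreducible tempered representation $\widetilde\pi$ of $\tG(\Q_p)$ satisfies $\dim\widetilde\pi^{\widetilde K}=1$ if and only if it is some $\widetilde\pi(\chi)$. The element $\omega$ acts on the fixed line by $(-1)^{c+e}\chi(\omega)$. For even $n$, every other tempered $\widetilde\pi$ with a $\widetilde K$-fixed vector has a $K_{c-1}$-fixed vector.
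\end{lemma}

\begin{proof}
Suppose that $\widetilde\pi^{\widetilde K}\neq0$. No ramified twist of $\widetilde\pi$ is Iwahori-spherical, so $\widetilde\pi^{\widetilde K}=\widetilde\pi^K$. The restriction of $\widetilde\pi$ to $G$ is the sum of one $\tG$-orbit of constituents of some $I$. If $l=0$, then $\widetilde\pi=\widetilde\pi(\chi)$ and the dimension is one by \eqref{mackey}. Let $l>0$.

Suppose that some $\beta_j$ equals $\xi$. Extend $I$ to an induced representation $\widetilde I$ of $\tG$. The sign change at $\beta_j$ gives an isomorphism of $\widetilde I$ with its twist by $\xi$. This operator is a scalar on each constituent of $I$ and anticommutes with $\omega$. So $\omega$ moves every constituent, and $\dim\widetilde\pi^K$ is even.

Suppose that no $\beta_j$ equals $\xi$. If $\sigma=1$, then $I$ is irreducible and the dimension is $\binom l{l/2}$ or $2^l$. Otherwise $n$ is odd and $l\geq2$. We may assume that $\beta_1\neq1$ or $\beta_1=\beta_2=1$. Removing $\beta_1$ then does not change the length of $I$. So each constituent has the form $\beta_1\rtimes\pi_0$, and the dimension is even.

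The fixed vector of $\widetilde\pi(\chi)$ has as its value at $1$ the Iwahori fixed vector of $\St_M$, on which $\omega$ acts by $(-1)^{c+e}$. The modulus character is trivial on $\omega$, since $\omega^2$ is central. This gives the eigenvalue. Finally, for even $n$ we have shown that $\widetilde\pi|_G=I$, and $P_I=t^h(1+t)^l$ contains $t^{c-1}$ if $l>0$.
\end{proof}

\begin{lemma}\label{sph}
The irreducible tempered representations of $\tG'(\Q_p)$ with a $U_p$-fixed vector are the $\widetilde\pi'(\chi)$. Those of $G'(\Q_p)$ with a $K'$-fixed vector are their restrictions. The fixed space is a line, on which $\omega'$ acts by $\chi(\omega)$.
\end{lemma}

\begin{proof}
The maximal parahoric subgroups of $G'(\Q_p)$ have reductive quotients $Sp_{2j}({\mathbb F}_{p^2})\times U_{n-2j}({\mathbb F}_p)$ for $0\leq j\leq c$. The group $K'$ is the special one with $j=c$ for even $n$ and $j=0$ for odd $n$. The local Dynkin diagram has type $\widetilde C_c$, and its inner nodes have parameter $p^2$. Let $q_0$ be the parameter of the end omitted from $K'$, and $q_1$ that of the other end. Then $(q_0,q_1)=(p^{1+e},p^{2+e})$.

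Macdonald's $c$-function is the product of the factors
\[
\frac{1-p^{-2}z_i^{-1}z_j^{\pm1}}{1-z_i^{-1}z_j^{\pm1}}\ \ (i<j),\qquad
\frac{\bigl(1-(q_0q_1)^{-1/2}z_i^{-1}\bigr)\bigl(1+(q_0/q_1)^{1/2}z_i^{-1}\bigr)}{1-z_i^{-2}}.
\]
Since $q_0<q_1$, the spherical Plancherel measure is supported on $|z_1|=\dots=|z_c|=1$ by \cite[\S5.1]{Mac}. This is the point where the choice of the genus matters. So every tempered spherical representation lies in a unitary unramified principal series.

The stabilizer of $z$ in the Weyl group is generated by the reflections with $z_i=z_j^{\pm1}$ or $z_i=\pm1$. In each case the corresponding factor has a pole. Hence the $R$-group is trivial and the principal series is irreducible. The statement for $\tG'$ follows by restriction to $G'$. The last assertion follows from the Iwasawa decomposition.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

We first recall the transfer of characters over $\Q_p$; see \cite[Theorems 6.1 and 6.2]{Ar96} and \cite[Chapter XI]{MW}. Let $H$ be an elliptic endoscopic group of a group $G_1$, possibly the quasi-split form or $G_1$ itself. The stable tempered virtual characters of $H$ are spanned by the $\Ind_L^H\Theta$, where $\Theta$ is a stable elliptic tempered virtual character of a Levi subgroup $L$. If we allow unramified twists of $\Theta$, we obtain all stable virtual characters. The transfer of $\Ind_L^H\Theta$ is zero unless $L$ is an elliptic endoscopic group of a corresponding Levi subgroup $L_1$ of $G_1$. In that case it is induced from an elliptic virtual character of $L_1$.

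\begin{lemma}\label{levi}
Let $M_1\subset G_1$ be a Levi subgroup which is a product of general linear groups over $\Q_p$ or $B_p$. Let $\pi$ be irreducibly induced from a discrete series of $M_1$. Then $\pi$ occurs in the transfer of a tempered $\Ind_L^H\Theta$ only if $L_1$ is conjugate to $M_1$ and $L$ is its split form. The transfer from $L$ is then the Jacquet--Langlands correspondence, up to the normalization of the transfer factor.
\end{lemma}

\begin{proof}
The $R$-group of the inducing representation is trivial. So $\pi$ occurs in a character induced from an elliptic one on $L_1$ only if $L_1$ is conjugate to $M_1$. The only elliptic endoscopic group of $M_1$ is its split form.
\end{proof}

Now let $G_1$ be one of our groups over $\Q$. All our infinitesimal characters are regular, so the discrete part of the trace formula is the trace on the discrete spectrum \cite[\S3]{Ar89}. We take spherical test functions at all primes other than $p$. For an eigensystem $\mathfrak t$ we obtain a character $\Tr^{G_1}_{\mathfrak t}$ of $G_1(\R)\times G_1(\Q_p)$. The stabilization \cite[\S\S3.2--3.3]{Ar} reads
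\begin{equation}\label{stab}
\Tr^{G_1}_{\mathfrak t}=\sum_H\iota(G_1,H)\cdot\text{transfer of }\ST^H_{\mathfrak t}.
\end{equation}
Here $H$ runs over the elliptic endoscopic groups unramified outside $p$. The stable virtual character $\ST^H_{\mathfrak t}$ collects the eigensystems of $H$ which map to $\mathfrak t$.

The cuspidal representations of general linear groups that occur are self-dual and, up to a twist, regular algebraic. They are therefore tempered at all places, by Clozel's purity lemma and \cite[Theorem 1.2]{Ca}. To apply the latter, one makes a base change to an imaginary quadratic field and twists by a character.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathfrak t$ be a non-lift eigensystem of $\T$, and let $\tau$ be its cuspidal representation of $GL_{2n+1}$. Suppose that $\ST^H_{\mathfrak t}\neq0$ for a proper endoscopic group $H$ of $\tG$. By \eqref{stab} and induction, $\mathfrak t$ comes from an automorphic representation of an iterated endoscopic group. This is a group of similitudes for a product of a symplectic group and at least one even orthogonal group. Restrict to this product and apply \cite[Theorem 1.5.2]{Ar}. Then $\tau$ is nearly equivalent to a non-cuspidal isobaric sum, which is impossible.

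So $\Tr^{\tG}_{\mathfrak t}$ is stable, and $\Tr^{\tG'}_{\mathfrak t}$ is its transfer. The representations in $\Tr^{\tG}_{\mathfrak t}$ restrict on $G$ to members of the packet of $\tau$. Hence they are tempered at $p$ and in the discrete series at $\infty$. By stability,
\[
\Tr^{\tG}_{\mathfrak t}=\Theta_\infty\otimes\Theta_p,
\]
where $\Theta_\infty$ is the sum of the discrete series $L$-packet and $\Theta_p$ is a stable tempered character. The packet contains the holomorphic discrete series of weight $k$. So the $\widetilde K$-fixed part of $\Theta_p$ is the $\mathfrak t$-eigenspace of $S_k(\Gamma)$.

The Kottwitz signs of $\tG'$ at $\infty$ and at $p$ both equal $(-1)^{c+e}$, so they cancel. Thus $\Theta_\infty$ goes to $V_\lambda$, and $\widetilde\pi(\chi)$ goes to $\widetilde\pi'(\chi)$. Write $\Theta_p$ as a sum of characters $\Ind_L\Theta$, and apply Lemma \ref{levi} to $\tG$ and to $\tG'$. We find that the multiplicity of $\widetilde\pi(\chi)$ in $\Theta_p$ equals the multiplicity of $V_\lambda\otimes\widetilde\pi'(\chi)$ in $\Tr^{\tG'}_{\mathfrak t}$. The latter character is tempered. Lemmas \ref{new} and \ref{sph} now give the isomorphism and the relation between $W$ and $W'$.

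If $\mathfrak t$ is new, then $\tau_p$ has the form \eqref{newpar}. Conversely, let $\tau$ be as in the theorem. Its packet on $G(\Q_p)$ consists of one representation $\pi(\chi)$, whose $K$-fixed space is a line. The global component group is trivial. By \cite[Theorem 1.5.2]{Ar}, the forms in $S_k(\Gamma)$ with the standard $L$-function of $\tau$ make up a line. This line is stable under $\T$, and it is new.
\end{proof}

\section{Arthur packets at $p$}\label{sec:packets}

We need the fixed vectors of some Langlands quotients. Let $\rho_j=\chi_j\nu^{y_j}\St_2$ for $1\leq j\leq h$, with $\chi_j\in\{1,\xi\}$ and $y_j>0$, and put $\rho=\rho_1\times\dots\times\rho_h$.

\begin{lemma}\label{quot}
(i) The Langlands quotient of $SO_{4h}$ with data $\rho_1,\dots,\rho_h$ has $D=1$ and $\Delta=(-1)^h$.

(ii) The Langlands quotient $\pi_0$ of $Sp_{4h+2x}$ with data $\rho_1,\dots,\rho_h$, $\nu,\nu^2,\dots,\nu^x$ has $P_{\pi_0}=t^h(1+t+\dots+t^x)$.
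\end{lemma}

\begin{proof}
The standard module has $D=1$ and $\Delta=(-1)^h$ in case (i). It has $P=t^h(1+t)^x$ in case (ii). Factor the long intertwining operator into operators of rank one, and consider their kernels.

For a general linear group, a non-zero kernel is induced from the union and the intersection of two linked segments. It either replaces two characters by a twist of $\St_2$, or involves $\St_a$ with $a\geq3$. For $Sp_2$ and $SO_4$, a non-zero kernel is a twist of the Steinberg representation. For $Sp_4$ we have $P_{\rho_j\rtimes1}=t$, and the Langlands quotient contains the $K_1$-fixed vector by \cite[Table A.15]{RS}, types IIa, IVc, Vb, Vc and VIc. So after induction each kernel has $D=0$ in case (i), and has $P$ divisible by $t^{h+1}$ in case (ii). This proves (i) and shows that $\pi_0^{K_h}\neq0$.

Let $V=\rho\rtimes{\mathbf 1}$, where $\mathbf 1$ is the trivial representation of $Sp_{2x}$. Then $P_V=t^h(1+\dots+t^x)$. Let $f_i$ span $V^{K_i}$ for $h\leq i\leq h+x$. We claim that all the $f_i$ generate the same submodule.

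Let $X_1\subset\dots\subset X_h$ be the isotropic flag used in the induction, and write ${\rm gr}_j\Lambda$ for the lattice induced by $\Lambda$ in $X_j/X_{j-1}$. Regard $f_i$ as a function on the conjugates $\Lambda$ of $\Lambda_i$, with values in $\bigotimes_j\rho_j$. Its support is the single orbit of the parabolic subgroup on which
\[
[{\rm gr}_j\Lambda^\vee:{\rm gr}_j\Lambda]=p\quad\text{for all }j.
\]
Let $\Lambda\subset\Lambda'$ lie in the supports of $f_{i+1}$ and $f_i$ respectively. Such pairs exist, as one sees by taking orthogonal sums. The inclusions
\[
{\rm gr}_j\Lambda\subset{\rm gr}_j\Lambda'\subset{\rm gr}_j\Lambda'^\vee\subset{\rm gr}_j\Lambda^\vee
\]
force the first and the last of them to be equalities. So for fixed $\Lambda$, any two such $\Lambda'$ differ by an element of the parabolic subgroup whose $GL_2$-components lie in the Iwahori subgroups fixing $f_i(\Lambda')$. Hence $f_i$ takes the same value on all of them, and
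\[
\sum_{\Lambda'\supset\Lambda}f_i(\Lambda')\neq0.
\]
This says that the average of $f_i$ over $K_{i+1}$ is a non-zero multiple of $f_{i+1}$. The same argument works in the other direction, and the claim follows.

Therefore one irreducible subquotient of $V$ contains all the fixed lines. It is a subquotient of the standard module, whose $K_h$-fixed space is a line. So it is $\pi_0$.
\end{proof}

From now on $\psi$ may also be a parameter of $Sp_{2m}$ or of the split $SO_{2m}$, with $m$ even. We assume that it is unramified outside $p$ and that its infinitesimal character is part of $\{0,\pm w_j\}$. Admissibility and $\kappa(\psi)$ are defined as before; in the orthogonal case there is no $\psi_0$. The component group $\cS_\psi$ is generated by the elements $s_i$ $(i\geq1)$, where $s_i$ acts by $-1$ on $\psi_i$ and by $1$ on the other summands. Arthur's character satisfies $\epsilon_\psi(s_i)=\epsilon_i$, and $s_\psi=\prod_{d_i\text{ even}}s_i$. We write $\Pi_{\psi_v}$ for the local packet and
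\[
\Theta_{\psi_v}=\sum_{\pi\in\Pi_{\psi_v}}\langle s_\psi,\pi\rangle\pi.
\]
For $SO_{2m}$ these are defined up to $\theta$. We use the following facts at $p$.

\begin{enumerate}
\item[(a)] The sum $\sum_\pi\langle ss_\psi,\pi\rangle\pi$ is the transfer of the stable character attached to $\psi_p$ on the endoscopic group of $s$ \cite[Theorem 2.2.1]{Ar}.
\item[(b)] The character $\Theta_{\psi_p}$ is the stable standard character of the associated Langlands parameter, plus a combination of those obtained from it by Zelevinsky's operations on linked segments \cite[\S2.2]{Ar}. These operations never make a non-short parameter short. Applied to two segments of length two, they give a non-short parameter.
\item[(c)] The packet contains the associated Langlands packet, with the same characters \cite[Proposition 7.4.1]{Ar}. When the latter is a single representation, we call it the Langlands member. Its character is trivial.
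\item[(d)] Write $\psi_p=\psi^\flat\oplus\psi^\circ\oplus\psi^{\flat\vee}$, where $\psi^\circ$ is the sum of the irreducible orthogonal summands. Let $\pi^\flat$ be the product of Speh representations attached to $\psi^\flat$. Then $\pi\mapsto\pi^\flat\rtimes\pi$ is a bijection $\Pi_{\psi^\circ}\to\Pi_{\psi_p}$ which preserves the characters (\cite{Moe}, \cite[\S5]{Xu}).
\item[(e)] For $SO_{2m}$, if $\psi^\circ$ has an irreducible summand of odd dimension, then all members of the packet are $\theta$-invariant (\cite[Theorem 2.2.4]{Ar}, \cite[\S4]{Xu}).
\end{enumerate}

\begin{prop}\label{packet}
(i) For $Sp_{2m}$ and every $s\in\cS_\psi$,
\[
\sum_{\pi\in\Pi_{\psi_p}}\langle s,\pi\rangle\Phi(\pi)=
\begin{cases}(-1)^{m/2-\kappa(\psi)}&\text{if $\psi$ is admissible,}\\0&\text{otherwise.}\end{cases}
\]

(ii) For $SO_{2m}$ and non-admissible $\psi$, every member of $\Pi_{\psi_p}$ has $\Delta=0$. For admissible $\psi$, only the Langlands member has $D\neq0$. It occurs once and has $\Delta=\pm1$. If all the $d_i$ are odd, it has $D=1$.
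\end{prop}

\begin{proof}
Suppose that some $\tau_{i,p}$ is not short. By (a) with $s=s_\psi$ and (b), the sum of all members of the packet is a combination of standard modules with non-short parameters. By Lemma \ref{temp}, every member has $P=0$ in case (i) and $D=0$ in case (ii).

Now let all the $\tau_{i,p}$ be short. Their determinants are trivial, since $\Q$ has no unramified quadratic extension. So the characters in $\tau_{i,p}$ come in pairs $\chi,\chi^{-1}$, except for one trivial character in $\tau_{0,p}$.

If $\psi$ is not admissible, there is such a pair in some $\tau_{i,p}$ with $d_i$ odd. Note that $Q_{\chi\circ\det_{d_i}}(-1)=0$. In case (i), the stable character in (a) is induced from a Levi subgroup with a factor $\chi\circ\det_{d_i}$. The same then holds for its transfer, so the sum vanishes. In case (ii), we use (d) if $\chi^2\neq1$ and (e) if $\chi^2=1$.

Finally let $\psi$ be admissible. Then $\psi^\circ=[2x+1]\oplus\psi^1$ in case (i), where $d_0=2x+1$, and $\psi^\circ=\psi^1$ in case (ii). Here $\psi^1$ is a sum of blocks $\chi\,\spe(2)[d]$ with $\chi^2=1$ and $d$ even. Let $4h$ be its dimension. By (b), $\Theta_{\psi^1}$ is a module $\rho\rtimes1$ as in Lemma \ref{quot}, plus non-short terms.

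The element $s_\psi$ is $-1$ exactly on $\psi^1$. So by (a), the sum of all members of $\Pi_{\psi^\circ}$ is, up to non-short terms, $\rho\rtimes{\mathbf 1}$ in case (i) and $\rho\rtimes1$ in case (ii). By Lemma \ref{quot}, the Langlands member already accounts for all the fixed vectors of this sum. Hence it occurs once, and the other members have none.

The blocks of $\psi^\flat$ have the form $\chi[d]$ with $d$ even, or $\chi\,\spe(2)[d]$. The first kind has $Q(-1)=1$. The second has $Q=t^d$, because the other standard modules in its expansion are not short. Thus $Q_{\pi^\flat}(-1)=(-1)^{\kappa(\psi)-h}$. Also $\dim\psi^\flat$ is even, so in case (i) the number $x=m-2h-\dim\psi^\flat$ is even. All the assertions now follow from (c), (d), \eqref{mackey} and Lemma \ref{quot}.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{sec:BC}

In this section $n=2c$. For a real discrete series representation $\delta$, let $[\delta]$ be the linear form which gives the coefficient of $\delta$ in the basis of standard modules. On stable characters it depends only on the infinitesimal character. We then write $[w_J]$ for a symplectic group and $[w_J^\pm]$ for an orthogonal group.

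The packet $\Pi_{\psi_\infty}$ is an Adams--Johnson packet by \cite{AMR}. For each $\delta$ with the same infinitesimal character, exactly one member has $[\delta]\neq0$, and its character on $\cS_\psi$ is $\langle\cdot,\delta\rangle$. Moreover $[\delta](\Theta_{\psi_\infty})=(-1)^{q(L)}$, where $L$ is the quasi-split Levi subgroup attached to the packet and $2q(L)$ is the dimension of its symmetric space. See \cite{AJ}, \cite[\S9]{Ko} and \cite[\S4.2.2]{Ta1}. The group $L$ is a product over the summands of $\psi$. Put $\gamma(\psi)=(-1)^{q(L)}\epsilon_\psi(s_\psi)$. If $s\in\cS_\psi$ gives the splitting $\psi=\psi'\boxplus\psi''$, then by \cite[Lemma 4.4.1]{Ar}
\begin{equation}\label{gamma}
\gamma(\psi')\gamma(\psi'')=\gamma(\psi)\epsilon_\psi(s).
\end{equation}
At a prime other than $p$ the packet has one spherical member, and its character is trivial.

\begin{proof}[Proof of Theorem \ref{C}]
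By Proposition \ref{packet} (i) and Fourier inversion, the sum of $\Phi$ over the members of $\Pi_{\psi_p}$ with a given character of $\cS_\psi$ vanishes unless $\psi$ is admissible and the character is trivial. In that case it is $(-1)^{c-\kappa(\psi)}$. The holomorphic discrete series lies in $\Pi_{\psi_\infty}$ if and only if $d_0=1$, and then its character is $s_i\mapsto u_i$ \cite[Chapter 9]{CR}. Its multiplicity in the discrete spectrum of level $K_i(p)$ is $\dim S_k(K_i(p))$. Now apply \cite[Theorem 1.5.2]{Ar}.
\end{proof}

For Theorem \ref{B} we need the endoscopic terms of \eqref{stab} with their signs.

\begin{lemma}\label{transfer}
Let $H$ be a proper elliptic endoscopic group over $\Q$, unramified outside $p$, and let $\Theta$ be a stable virtual character of $H(\R)\times H(\Q_p)$.

(i) Let $H$ belong to $SO_{2b}$ with $b$ even, and let $\delta$ have infinitesimal character $w_J^+$. Then $[\delta]\otimes\Delta$ vanishes on the transfer of $\Theta$ unless $H=SO_{2b'}\times SO_{2b''}$ is split with $b'$, $b''$ even. In that case its value is
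\[
\sum_{J=J'\sqcup J'',\ |J'|=b'}\ \sum_{\pm}\ \langle s_{J'},\delta\rangle\,
\bigl([w_{J'}^\pm]\otimes[w_{J''}^\pm]\otimes\Delta\otimes\Delta\bigr)(\Theta),
\]
where $s_{J'}$ is $-1$ exactly on the coordinates in $J'$.

(ii) Let $H$ belong to $G'$. The multiplicity of $V_\lambda$ in the $K'$-fixed part of the transfer of $\Theta$ is zero unless $H=Sp_{2(n-b)}\times SO_{2b}$ is split with $b$ even. In that case it is
\[
\sum_{|J|=b}u_J\,\bigl([w_{J^{\sf c}}]\otimes([w_J^+]-[w_J^-])\otimes\Phi\otimes\Delta\bigr)(\Theta),
\]
where $J^{\sf c}$ is the complement of $J$. For $H=G$ the corresponding value is $([w_{\{1,\dots,n\}}]\otimes\Phi)(\Theta)$.
\end{lemma}

\begin{proof}
The dimension of the fixed space of an induced character does not change under unramified twists of the inducing character. So at $p$ it suffices to treat the tempered characters $\Ind_L^H\Theta_L$ with $\Theta_L$ elliptic. By Lemmas \ref{forms}, \ref{sph} and \ref{levi}, both sides vanish unless $L$ is a product of copies of $GL_2$ and $\Theta_L$ involves an unramified twist of its Steinberg representation. Such an $L$ exists only if $H$ is split at $p$ with factors of even rank. Then $H$ is unramified at all primes, hence split.

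In case (i) we use Whittaker normalized transfer factors. Then $\pi^{\varepsilon'}(\chi')\otimes\pi^{\varepsilon''}(\chi'')$ transfers to $\pi^{\varepsilon'\varepsilon''}(\chi',\chi'')$, which gives $\Delta\otimes\Delta$. The factor at $\infty$ is Shelstad's character identity.

In case (ii) we realize $G'$ as a rigid inner twist of $G$, trivial outside $p$ and $\infty$ (\cite{Ka1}, \cite{Ka2}). The local transfer factors are those of $G$, multiplied by the pairing of the local invariant with a lift $\dot s\in Spin_{2n+1}({\mathbb C})$ of $s$. Their product is the canonical adelic factor. Since $b$ is even, we can choose $\dot s$ so that every spin weight $\mu\in\{\pm\frac12\}^n$ satisfies
\[
\mu(\dot s)=(-1)^{\#\{\text{negative entries of $\mu$ in the $b$ orthogonal coordinates}\}}.
\]

At $\infty$ the twist comes from the class of $(\frac12,\dots,\frac12)$ in the compact torus. Here the coordinates are those in which the holomorphic discrete series has Harish-Chandra parameter $(w_1,\dots,w_n)$. The holomorphic discrete series has coefficient $u_J$ in the transfer of the packet $(w_{J^{\sf c}},w_J^\pm)$. Passing from $+$ to $-$ changes the sign of one orthogonal coordinate. By \cite[\S5.6]{Ka1}, the coefficient of $V_\lambda$ is therefore $\pm u_J$ times the Kottwitz sign.

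At $p$ the twist comes from the class of $(\frac12,-\frac12,\dots,\frac12,-\frac12)$ in $GL_2^{\,c}$. So $\pi(\chi')\otimes\pi^\pm(\chi'')$ transfers to the unramified principal series of $G'$, multiplied by $\pm(-1)^{b/2}$ and by the Kottwitz sign. By Lemma \ref{forms}, $\pm(-1)^{b/2}$ is the value of $\Phi\otimes\Delta$. The two Kottwitz signs cancel. The case $H=G$ is the same with $\dot s=1$.
\end{proof}

We now group the eigensystems in \eqref{stab} by their Arthur parameters. For a parameter $\psi=\psi_1\boxplus\dots\boxplus\psi_r$ of $SO_{2b}$ with $b$ even and index set $J$, put
\[
z(\psi)=([w_J^+]\otimes\Delta)\bigl(\ST^{SO_{2b}}_\psi\bigr).
\]
The global automorphism $\theta$ preserves $\ST_\psi$. So replacing $w_J^+$ by $w_J^-$ changes the sign of $z(\psi)$.

\begin{prop}\label{orth}
The signs $\eta_i$ of section \ref{sec:main} are well defined. Put $\eta_i=1$ when $d_i$ is even. Then
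\[
z(\psi)=\begin{cases}2^{1-r}\gamma(\psi)\,\eta_1\cdots\eta_r&\text{if $\psi$ is admissible,}\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $\delta$ have infinitesimal character $w_J^+$, and put $y(\delta)=([\delta]\otimes\Delta)(\Tr_\psi)$. For $H=SO_{2b'}\times SO_{2b''}$ the constant $\iota$ is $1/4$ if $b'\neq b''$ and $1/8$ if $b'=b''$. By \eqref{stab} and Lemma \ref{transfer} (i),
\begin{equation}\label{rec}
y(\delta)=z(\psi)+\frac12\sum_{\{\psi',\psi''\}}\langle s_{J'},\delta\rangle\,z(\psi')z(\psi'').
\end{equation}
The sum is over the unordered proper splittings of $\psi$ into parameters of split groups of even rank. We use induction on $r$.

If $\psi$ is not admissible, then $y(\delta)=0$ by Proposition \ref{packet} (ii). In each splitting one part is not admissible. So $z(\psi)=0$. From now on let $\psi$ be admissible.

\emph{The case $r=1$.} Take the member of $\Pi_{\psi_\infty}$ with $[\delta]\neq0$, the Langlands member at $p$, and the spherical members elsewhere. By \cite[Theorem 1.5.2]{Ar}, the automorphic representations which agree with these up to $\theta$ at each place have total multiplicity two. The global $\theta$ exchanges $w_J^+$ and $w_J^-$. So exactly one of them, say $\sigma$, has infinitesimal character $w_J^+$, and
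\[
z(\psi)=y(\delta)=\gamma(\psi)\Delta(\sigma_p).
\]
Hence $\Delta(\sigma_p)$ does not depend on $\delta$. Every member of $\Pi_{\psi_\infty}$ arises from some $\delta$. For odd $d_1$ we have $D(\sigma_p)=1$, so $\eta_1$ is well defined and equals $\Delta(\sigma_p)$.

Let $\psi=\tau[d]$ with $d$ even, where $\tau$ lives on $GL_{2N}$ and has conductor $p^a$. Then $b=Nd$, and we must show that $\Delta(\sigma_p)=1$. The Langlands quotient $\sigma'$ of
\[
\tau\nu^{(d-1)/2}\times\dots\times\tau\nu^{3/2}\times\tau\nu^{1/2}\rtimes1
\]
occurs in the residual spectrum \cite{JLZ}. Exactly half of the coordinates of its infinitesimal character are negative. So we may take $\sigma=\theta^{b/2}\sigma'$.

Let $\pi^\circ$ be the Langlands member of $\Pi_{\psi^\circ}$, induced from the standard Levi subgroup as in Lemma \ref{quot} (i). Then $\Delta(\pi^\flat\rtimes\pi^\circ)=(-1)^{ad/2}$. To put the inducing data of $\pi^\flat\rtimes\pi^\circ$ into Langlands form, we invert the segments with negative exponents. Inverting a segment of length two is a conjugation in $SO_{2b}$, while inverting a character introduces $\theta$. There are $N-a$ blocks $\chi[d]$, each with $d/2$ negative exponents. Hence
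\[
\Delta(\sigma_p')=(-1)^{(N-a)d/2+ad/2}=(-1)^{b/2},
\]
and $\Delta(\sigma_p)=1$.

\emph{The case $r\geq2$.} Let $z_0$ be the asserted value. The splittings in \eqref{rec} correspond to the elements $s\neq1$ of $\cS_\psi$, a group of order $2^{r-1}$. By induction and \eqref{gamma},
\[
y(\delta)=z(\psi)-z_0+z_0\sum_{s\in\cS_\psi}\langle s,\delta\rangle\epsilon_\psi(s).
\]
The possible $\delta$ are indexed by the subsets $A\subset J$ with $b/2$ elements, and $\langle s_1,\delta\rangle$ is a fixed sign times $(-1)^{|A\cap J_1|}$. Both signs occur. So we can choose $\delta$ with $\langle\cdot,\delta\rangle\neq\epsilon_\psi$, and then the sum vanishes. By Proposition \ref{packet} (ii), a representation contributing to $y(\delta)$ has trivial character at every finite place. By \cite[Theorem 1.5.2]{Ar} there is no such representation. So $y(\delta)=0$ and $z(\psi)=z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
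The similitudes of $\tG'(\Q)$ are all the positive rational numbers, and those of $U$ are all the units. So $\fM_\lambda$ does not change if we replace $\tG'$ by $G'$. By \eqref{stab} for $G'$ and \cite[Theorem 1.5.2]{Ar}, every eigenform has a parameter $\psi$. Let $m(\psi)$ be the dimension of the corresponding subspace.

For $E\subset\{1,\dots,r\}$, write $\psi=\psi^E\boxplus\psi_E$, where $\psi_E$ is the sum of the $\psi_i$ with $i\in E$. For the symplectic factor, the stable multiplicity formula \cite[Theorem 4.1.2]{Ar} and Proposition \ref{packet} (i) give
\[
([w_{J^{\sf c}}]\otimes\Phi)(\ST_{\psi^E})=2^{|E|-r}\gamma(\psi^E)(-1)^{(n-|J|)/2-\kappa(\psi^E)},\qquad J=\bigcup_{i\in E}J_i,
\]
if $\psi^E$ is admissible, and zero otherwise. For $E\neq\emptyset$ we have $\iota=1/4$. By Lemma \ref{transfer} (ii), the contribution of $E$ to $m(\psi)$ is the number just displayed, multiplied by $u_Jz(\psi_E)/2$ if $E\neq\emptyset$.

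If $\psi$ is not admissible, then every contribution is zero. If it is admissible, Proposition \ref{orth} and \eqref{gamma} give
\[
m(\psi)=\gamma(\psi)(-1)^{c-\kappa(\psi)}\prod_{i=1}^r\frac{1+\epsilon_iu_i\eta_i(-1)^{(b_i-a_id_i)/2}}2.
\]
For odd $d_i$ we have $b_i=a_id_i$. For even $d_i$ we have $\eta_i=1$, and $J_i$ is a union of runs of $d_i$ consecutive integers, so $u_i=(-1)^{b_i/2}$. Thus the product is $1$ if \eqref{signB} holds and $0$ otherwise. Since $m(\psi)\geq0$, the theorem follows.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The case $n=2$}
Write the weight as $\det^k{\rm Sym}(j)$, so that $(w_1,w_2)=(k+j-1,k-2)$. There are three kinds of admissible lifts.

The parameter $[5]$ is the constant function, for $(k,j)=(3,0)$.

For $j=0$ we have $[1]\boxplus f[2]$, with $f$ a newform of weight $2k-2$ and level $p^a$, $a\leq1$. It occurs in $\fM_\lambda$ when the root number of $f$ is $(-1)^a$. It contributes $(-1)^{1-a}$ to \eqref{alt} when the root number is $-1$.

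Finally we have $[1]\boxplus(f\otimes g)$, with newforms of weights $j+2$ and $2k+j-2$, one of level $1$ and the other of level $p$. Here $\epsilon_1=1$ and $u_1=-1$, so there is no contribution to \eqref{alt}. The group $\cP$ contains $SL_2(\Z_p)$ in the factor belonging to $f$. So $\eta_1=-1$, and the lift occurs in $\fM_\lambda$, exactly when $f$ has level $p$.

Altogether,
\begin{align*}
\dim\fM_\lambda={}&\dim S_{k,j}(K_1(p))-2\dim S_{k,j}(Sp_4(\Z))\\
&+\delta_{j0}\bigl(\delta_{k3}+\dim S_{2k-2}(SL_2(\Z))\bigr)\\
&+\dim S_{j+2}^{\rm new}(\Gamma_0(p))\cdot\dim S_{2k+j-2}(SL_2(\Z)).
\end{align*}
This agrees with the sum of the two formulas in \cite[Theorem 2.2]{Ib26}.

\subsection{Lifts of elliptic modular forms}
For $\lambda=0$, Theorem \ref{B} gives the following lifts.

\begin{cor}\label{lift}
Let $n$ and $d$ be even with $2\leq d\leq n$. Let $f$ be a newform of weight $2n-d+2$ and level $p^a$ with $a\leq1$. If $3d\leq2n$, then $[2n-2d+1]\boxplus f[d]$ occurs in $\fM_0$ if and only if $ad/2$ is even. If $3d>2n$, it occurs if and only if the root number of $f$ is $(-1)^{ad/2}$.
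\end{cor}

For example, take $p=2$ and $n=6$. The class number is three, and one of the classes is the Leech lattice \cite{Qu}. Let $f_{12}$ be the cusp form of weight $12$ and level one, and let $f_{10}$, $f_8$ be the newforms of level two and weights $10$, $8$. The constant function and Corollary \ref{lift} give the three parameters
\[
[13],\qquad[9]\boxplus f_{12}[2],\qquad[5]\boxplus f_{10}[4].
\]
The parameter $[1]\boxplus f_8[6]$ is admissible, but it is excluded because $f_8$ has root number $+1$. This is consistent with the class number.

\end{document}
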